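\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title[Condorcet winners for arbitrary voting rules]
{Condorcet winner probabilities for arbitrary pairwise voting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 91B12; Secondary 60C05, 60E15, 91B14}

\keywords{Condorcet winner, Black's conjecture, quantitative Arrow theorem, impartial culture, Gaussian isoperimetry, reverse hypercontractivity}

\begin{abstract}
Suppose that $n$ voters rank $m$ alternatives independently and uniformly at random, and that every pair of alternatives is compared by the same Boolean rule.
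We prove that, unless the rule is dictatorial, the probability of a Condorcet winner is strictly decreasing in $m\ge3$.
If the rule produces a given $3$-cycle with probability $\delta>0$, then this probability is at most $m^{-1/2}(\log m)^{O(\log(1/\delta))}$, whatever the number of voters.
For rules without ties, a bound of the same form holds for the probability that the outcome has no Hamiltonian cycle.
The exponent $1/2$ is optimal.
These results extend Black's conjecture from simple majority to every neutral rule that is independent of irrelevant alternatives, and they confirm a conjecture of Friedgut, Kalai, Keller, and Nisan.
The proofs rest on Gaussian isoperimetry and on a reverse hypercontractive inequality for randomly biased bits.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider $n$ voters whose rankings of the alternatives $1,\ldots,m$ are independent and uniformly distributed (the impartial culture).
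For $a\ne b$, let $\vec\xi^{ab}\in\{0,1\}^n$ record which voters place $a$ above $b$.
A \emph{rule} is a function $f:\{0,1\}^n\to\{0,1\}$, not identically zero, such that
\[
f(\vec\xi)+f(\vec1-\vec\xi)\le1\qquad\text{for all }\vec\xi.
\]
We say that $a$ \emph{beats} $b$ if $f(\vec\xi^{ab})=1$.
Rules are exactly the nontrivial methods of pairwise comparison that are neutral and independent of irrelevant alternatives.
They include simple majority, supermajorities, weighted voting, and electoral colleges.
We do not assume monotonicity, unanimity, or anonymity.

A rule is \emph{decisive} if $f(\vec\xi)+f(\vec1-\vec\xi)=1$ for all $\vec\xi$, so that ties never occur.
It is \emph{dictatorial} if $f(\vec\xi)\equiv\xi_i$ or $f(\vec\xi)\equiv1-\xi_i$ for some $i$.
Let $C_f(m)$ be the probability that some alternative beats all the others (a Condorcet winner).
Let $C_f^*(m)$ be the probability that some alternative is unbeaten.
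Then $C_f\le C_f^*$, with equality for decisive rules.

A winner can fail to exist because of a cycle, as in Condorcet's paradox.
For $\ell\ge3$, put
\[
\delta_\ell(f)=\PP(1\text{ beats }2,\ 2\text{ beats }3,\ \ldots,\ \ell\text{ beats }1).
\]
For a decisive rule, $2\delta_3(f)=1-C_f(3)$ is the probability of the paradox on three alternatives.

Black \cite{Black1948} expected majority winners to become rarer as alternatives are added.
Kelly \cite{Kelly1974} stated this as a precise conjecture, together with a second one on the number of voters.
Special cases were settled in \cite{FGM1979}.
Kim and Shin \cite{KS2026} recently proved both conjectures for odd $n$, using identities specific to sums of Bernoulli variables.
For majority rule with $n=2k-1$ fixed, the probability of a winner has order $m^{-(k-1)/k}$, by May \cite{May1971} for $k=2$ and Sauermann \cite{Sauermann2022} in general.
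The majority tournament has a Hamiltonian cycle with probability tending to one as $m\to\infty$.
This was shown by Bell \cite{Bell1981} in the limit $n\to\infty$ and by Berchenko and Liu \cite{BL2026} for fixed odd $n\ge3$.

Arrow's theorem \cite{Arrow1963} says that the paradox is not peculiar to majority rule.
Kalai \cite{Kalai2002} made this quantitative.
Let $\operatorname{dist}(f)$ be the least fraction of the points of $\{0,1\}^n$ at which $f$ differs from a dictatorial rule.
Kalai's theorem gives an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:kalai}
\delta_3(f)\ge c_0\operatorname{dist}(f)\qquad\text{for every decisive rule }f.
\end{equation}
Mossel \cite{Mossel2012} and Keller \cite{Keller2012} obtained versions for more alternatives, but these concern intransitivity, which is a much weaker failure than the absence of a winner.
Friedgut, Kalai, Keller, and Nisan \cite[Section~6.2]{FKKN2011} bounded from below the probability that a decisive rule far from dictatorship has no winner.
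Their bound deteriorates as $m$ grows, and they conjectured that it should instead tend to one.
For rules in which every voter has small influence, see \cite{Mossel2010, IM2012}.

We show here that the monotonicity expected by Black holds for every nondictatorial rule.
We also find the slowest possible rate at which winners disappear, uniformly in the number of voters.
Dictatorial rules must be excluded, since they have $C_f(m)=1$ for all $m$.

\begin{theorem}\label{thm1}
For every $n$ and every nondictatorial rule $f$,
\[
1>C_f(3)>C_f(4)>C_f(5)>\cdots.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $\ell\ge3$, and let $f$ be a rule with $\delta=\delta_\ell(f)>0$.
For every $m\ge8$,
\[
C_f^*(m)\le 5\,m^{-1/(\ell-1)}\,(4\log m)^{9\log(1/\delta)}.
\]
\end{theorem}

\begin{theorem}\label{thm3}
Let $f$ be a decisive rule with $\delta=\delta_3(f)>0$.
For every $m\ge8$, the probability that the resulting tournament has no Hamiltonian cycle is at most
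\[
m^{-1/2}\,(4\log m)^{100\log(1/\delta)}.
\]
\end{theorem}

Theorem~\ref{thm1} contains the theorem of Kim and Shin on the number of alternatives.
It remains valid when the voters have arbitrarily correlated Gaussian utilities; see Theorem~\ref{thm:gauss}.

If $f$ is decisive and $\operatorname{dist}(f)\ge\varepsilon$, then \eqref{eq:kalai} and Theorems~\ref{thm1} and~\ref{thm2} give
\[
C_f(m)\le1-2c_0\varepsilon\quad(m\ge3),
\qquad
C_f(m)\le m^{-1/2+o(1)}\quad(m\to\infty),
\]
where the $o(1)$ term depends only on $m$ and $\varepsilon$.
This proves the conjecture of Friedgut, Kalai, Keller, and Nisan, with the distance from dictatorship measured on one pair of alternatives.
The exponent $1/2$ is attained by majority rule with three voters.
By Theorem~\ref{thm3}, under any such rule, with probability $1-m^{-1/2+o(1)}$, every alternative can be reached from every other by a sequence of pairwise votes.

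Theorem~\ref{thm2} is also a quantitative form of Nakamura's theorem \cite{Nakamura1979}.
For a monotone rule, the least $\ell$ with $\delta_\ell(f)>0$ is the Nakamura number, and an unbeaten alternative is guaranteed precisely when $m<\ell$.
We show that the exponent $1/(\ell-1)$ is optimal for each $\ell$, and that the power of $\log m$ must grow linearly in $\log(1/\delta)$.

Kelly's conjectures count unbeaten alternatives, so for even $n$ they concern $C_f^*$ rather than $C_f$.
We do not settle that case.
In fact, $C_f^*$ is not monotone for the three-fifths rule (Proposition~\ref{prop:ties}), so no argument valid for all rules can do so.

All three proofs study the conditional probability $X$ that an alternative with given scores fails to beat a random rival.
In Gaussian coordinates, $\Phi^{-1}(X)$ is a $1$-Lipschitz function for every rule, and the isoperimetric inequality then yields monotonicity.
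The rate of decay comes from a bound on negative moments, which we prove one voter at a time.
That induction follows Borell's scheme for reverse hypercontractivity \cite{Borell1982}, a tool applied to Arrow's theorem by Mossel \cite{Mossel2012}.

Section~\ref{sec2} contains the preliminaries.
Theorems~\ref{thm1}, \ref{thm2}, and~\ref{thm3} are proved in Sections~\ref{sec3}, \ref{sec4}, and~\ref{sec5}, and Section~\ref{sec6} gives the examples.

\section{Preliminaries}\label{sec2}

\subsection{Integral representations}
For $g:\{0,1\}^n\to\mathbb R$ and $\vec u\in(0,1)^n$, define
\[
Tg(\vec u)=\sum_{\vec\xi\in\{0,1\}^n}g(\vec\xi)\prod_{i=1}^n u_i^{\xi_i}(1-u_i)^{1-\xi_i}.
\]
This is the mean of $g$ at independent bits with parameters $u_1,\ldots,u_n$.
For majority rule, the identity below is standard; see \cite{MB2002, Sauermann2022, KS2026}.

\begin{lemma}\label{lem:rep}
For every rule $f$ and every $m\ge2$,
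\[
C_f(m)=m\int_{(0,1)^n}(Tf)^{m-1}\,d\vec u,
\qquad
C_f^*(m)\le m\int_{(0,1)^n}(1-Tf)^{m-1}\,d\vec u.
\]
\end{lemma}

\begin{proof}
Give the alternatives independent score vectors $\vec U_1,\ldots,\vec U_m$, uniform on $(0,1)^n$, and let voter $i$ rank them by decreasing $i$-th coordinate.
This produces the impartial culture.
Given $\vec U_a=\vec u$, the contests of $a$ with its rivals are independent.
In each of them, $a$ wins with probability $Tf(\vec u)$ and loses with probability $Tf(\vec1-\vec u)$.
The identity follows because there is at most one winner.
The inequality follows from the union bound and the substitution $\vec u\mapsto\vec1-\vec u$.
\end{proof}

\subsection{Two properties of Gaussian measure}
Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, and let $\Phi$ be the standard normal distribution function.
We use the conventions $\Phi^{-1}(0)=-\infty$ and $\Phi^{-1}(1)=\infty$.
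The Gaussian isoperimetric inequality \cite{Borell1975, ST1978} states that, for every Borel set $E$ and $h>0$, the open $h$-neighborhood $E_h$ of $E$ satisfies
\begin{equation}\label{eq:iso}
\gamma(E_h)\ge\Phi\left(\Phi^{-1}(\gamma(E))+h\right).
\end{equation}
We also need the following shift inequality; see \cite{KL1998}.

\begin{lemma}\label{lem:shift}
If $0<\gamma(E)<1$, then $\vec v\mapsto\Phi^{-1}(\gamma(E+\vec v))$ is finite and $1$-Lipschitz on $\mathbb R^n$.
\end{lemma}

\begin{proof}
Write $\gamma(E)=\Phi(t)$, and let $\vec v\ne\vec 0$.
We have
\[
\gamma(E+\vec v)=\int_E e^{-\langle\vec z,\vec v\rangle-\abs{\vec v}^2/2}\,d\gamma(\vec z).
\]
The integrand is positive, so every translate of $E$ has measure in $(0,1)$.
It is also decreasing in $\langle\vec z,\vec v\rangle$.
Among sets of measure $\Phi(t)$, the integral is therefore largest for the half-space $\{\langle\vec z,\vec v\rangle\le t\abs{\vec v}\}$, where it equals $\Phi(t+\abs{\vec v})$.
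Hence $\Phi^{-1}(\gamma(E+\vec v))\le t+\abs{\vec v}$.
Applying this to every translate of $E$ proves the lemma.
\end{proof}

\subsection{Elementary formulas}
Direct integration gives, for $t\in\mathbb R$,
\begin{equation}\label{eq:threehalves}
\int_0^1\left((1-u)e^{-t}+ue^{t}\right)^{-3/2}du=\frac1{\cosh(t/2)}.
\end{equation}
For $z\ge0$, we have $z/(1+z)\le\tanh z\le z$, and hence
\begin{equation}\label{eq:logcosh}
\frac{z^2}{2(1+z)}\le\log\cosh z\le\frac{z^2}2.
\end{equation}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

\subsection{A Gaussian model}
We prove a more general statement.

\begin{theorem}\label{thm:gauss}
Let $\vec G_1,\vec G_2,\ldots$ be independent Gaussian vectors in $\mathbb R^n$ with a common mean and a common, possibly singular, covariance matrix.
Let $A\subset\mathbb R^n$ be a Borel set with $A\cap(-A)=\emptyset$, and say that $a$ beats $b$ if $\vec G_a-\vec G_b\in A$.
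Assume that this has positive probability for $a\ne b$.
Let $C(m)$ be the probability that one of $1,\ldots,m$ beats all the others.
Then either $C(m)=1$ for all $m$, or $C(m)>C(m+1)$ for all $m\ge3$.
\end{theorem}

Here the $i$-th coordinate of $\vec G_a$ is the utility of $a$ to voter $i$.
The theorem covers, for instance, utilities with a common quality component, and linear preferences over normally distributed attributes.

Write $\vec G_a=\vec\mu+L\vec Z_a$ with $\vec Z_a$ standard Gaussian, and replace $A$ by its preimage under $L$.
We may thus assume that each $\vec G_a$ has law $\gamma$.
Then $0<\gamma(A)\le1/2$.
Define
\[
X(\vec z)=\PP(\vec z-\vec G_2\notin A)=1-\gamma(\vec z-A),
\qquad
F(t)=\gamma\{\vec z:X(\vec z)<t\}.
\]
By Lemma~\ref{lem:shift}, $0<X<1$ everywhere, and $\Phi^{-1}(X)=-\Phi^{-1}(\gamma(\vec z-A))$ is $1$-Lipschitz.
Conditioning on $\vec G_1$, as in Lemma~\ref{lem:rep}, gives for $m\ge2$
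\begin{equation}\label{eq:CF}
C(m)=m\int(1-X)^{m-1}\,d\gamma=m(m-1)\int_0^1F(t)(1-t)^{m-2}\,dt.
\end{equation}

\subsection{Monotonicity of $F(t)/t$}

\begin{lemma}\label{lem:F}
Let $R(t)=F(t)/t$.
If $0<t\le1/2$ and $t<t'<1$, then
\[
R(t)\le1\qquad\text{and}\qquad R(t)\le R(t').
\]
\end{lemma}

\begin{proof}
For any $0<t<t'<1$, put $h=\Phi^{-1}(t')-\Phi^{-1}(t)$.
By the Lipschitz property, the $h$-neighborhood of $\{X<t\}$ lies in $\{X<t'\}$.
Thus \eqref{eq:iso} gives
\begin{equation}\label{eq:growth}
F(t')\ge\Phi\left(\Phi^{-1}(F(t))+h\right).
\end{equation}
In particular, $F(t)>t$ implies $F(t')>t'$.

Since $-\vec G_2$ has the same law as $\vec G_2$, we have $1-X(-\vec z)=\PP(\vec z-\vec G_2\in-A)$.
As $A$ and $-A$ are disjoint, it follows that $X(\vec z)+X(-\vec z)\ge1$.
The set $\{X<1/2\}$ is therefore disjoint from its reflection, and so $F(1/2)\le1/2$.
By the preceding paragraph, $F(t)\le t$ for all $t\le1/2$.

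For the second inequality, we may assume $F(t)>0$.
Because $\Phi$ is log-concave, $\Phi(y+h)/\Phi(y)$ is nonincreasing in $y$.
Since $\Phi^{-1}(F(t))\le\Phi^{-1}(t)$, inequality \eqref{eq:growth} yields
\[
\frac{F(t')}{F(t)}\ge\frac{\Phi(\Phi^{-1}(t)+h)}{\Phi(\Phi^{-1}(t))}=\frac{t'}{t}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Fix $m\ge3$, and set $t_*=2/(m+1)\le1/2$.
By \eqref{eq:CF},
\[
C(m)-C(m+1)=m(m+1)\int_0^1R(t)\,(t-t_*)\,t(1-t)^{m-2}\,dt.
\]
Since $\int_0^1(t-t_*)\,t(1-t)^{m-2}\,dt=0$, this can be rewritten as
\[
C(m)-C(m+1)=m(m+1)\int_0^1\left(R(t)-R(t_*)\right)(t-t_*)\,t(1-t)^{m-2}\,dt.
\]
The integrand is nonnegative by Lemma~\ref{lem:F}.

If the integral vanishes, then $R$ is constant almost everywhere.
The constant is $1$, because $X<1$ implies $F(t)\to1$ as $t\uparrow1$.
Then \eqref{eq:CF} shows that $C$ is identically $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
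Obtain $\vec G_a$ by applying $\Phi^{-1}$ to each coordinate of $\vec U_a$.
Let $A$ be the set of $\vec z$ with no zero coordinate such that $f(\vec\xi)=1$, where $\xi_i$ is the indicator of $z_i>0$.
Then Theorem~\ref{thm:gauss} applies, with $C=C_f$ and $X(\vec G_a)=1-Tf(\vec U_a)$.

It remains to show that $C_f(3)<1$.
Otherwise every profile on three alternatives has a winner.
Reversing all rankings shows that every such profile also has an alternative beaten by both others.
The outcome is then always a linear order, so $f$ is decisive and $\delta_3(f)=0$.
By \eqref{eq:kalai}, $f$ is dictatorial, contrary to assumption.
\end{proof}

\subsection{Enlarging the electorate}
Lemma~\ref{lem:F} also gives a counterpart of Kelly's second conjecture for general rules: replacing a voter by a committee makes winners rarer.

\begin{proposition}
Let $f$ be a rule that depends on $\xi_n$, and let $g$ be a decisive nondictatorial rule on a new set of voters.
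Put $h(\xi_1,\ldots,\xi_{n-1},\vec\zeta)=f(\xi_1,\ldots,\xi_{n-1},g(\vec\zeta))$.
Then $C_h(m)<C_f(m)$ for every $m\ge3$.
\end{proposition}

\begin{proof}
Let $\Psi(y)=m\int_{(0,1)^{n-1}}Tf(\vec u',y)^{m-1}\,d\vec u'$.
The function $Tf$ is positive and affine in $y$, and its slope is a nonzero polynomial in $\vec u'$.
Hence $\Psi''>0$ on $(0,1)$.
By Lemma~\ref{lem:rep}, $C_f(m)=\int_0^1\Psi(y)\,dy$ and $C_h(m)=\EE\Psi(Y)$, where $Y$ is the value of $Tg$ at a uniform point.

As $g$ is decisive, $Y$ and $1-Y$ have the same law, so $\PP(Y<t)$ is the function $F(t)$ associated with $g$.
Integration by parts gives
\[
C_f(m)-C_h(m)=\int_0^{1/2}\left(t-F(t)\right)\left(\Psi'(1-t)-\Psi'(t)\right)dt.
\]
The integrand is nonnegative by Lemma~\ref{lem:F}.
It does not vanish almost everywhere, since $C_g(3)<1$ shows that $Y$ is not uniform.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec4}
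Fix $\ell\ge3$ and $0<\eta\le1/2$, and set
\begin{equation}\label{eq:param}
\alpha=\frac{1-\eta}{\ell-1},\qquad \theta=\ell\alpha,\qquad r=9\log\frac4\eta,\qquad s=\frac\alpha r.
\end{equation}
Then $\theta\le3/2$ and $r>18$, so that
\begin{equation}\label{eq:s}
s\le\frac1{18(\ell-1)}\le\frac1{12\ell}.
\end{equation}
In this section, indices of alternatives are read modulo $\ell$.

\subsection{One voter}
For a uniformly random ranking of $1,\ldots,\ell$, let $\omega_j$ be the indicator that $j$ is placed above $j+1$.
We use only two properties of $\vec\omega=(\omega_1,\ldots,\omega_\ell)$.
Its coordinates are never all equal, and it has the same law as $\vec1-\vec\omega$.

\begin{lemma}\label{lem:one}
For all $g_1,\ldots,g_\ell:\{0,1\}\to(0,\infty)$,
\[
\int_0^1\prod_{j=1}^\ell Tg_j(u)^{-\alpha}\,du\le\left(\EE\prod_{j=1}^\ell g_j(\omega_j)^s\right)^{-r}.
\]
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree $-\alpha$ in each $g_j$.
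We may therefore assume that $g_j(0)=e^{-t_j}$ and $g_j(1)=e^{t_j}$.
Put $Z=\sum_jt_j(2\omega_j-1)$, and let $M$ be the largest value that $Z$ takes with positive probability.
Since $Z$ is symmetric, we have $\abs Z\le M\le\sum_j\abs{t_j}$ and
\[
\EE\prod_jg_j(\omega_j)^s=\EE\cosh(sZ)\le\cosh(sM).
\]
Denoting the integral in the lemma by $I$, it suffices to prove that
\begin{equation}\label{eq:goal}
-\log I\ge r\log\cosh(sM).
\end{equation}

Suppose first that $sM\le1/6$.
Since $2\ell\alpha/3\le1$, H\"older's inequality and \eqref{eq:threehalves} give
\[
I\le\prod_j\left(\int_0^1(Tg_j)^{-3/2}\,du\right)^{2\alpha/3}=\prod_j\cosh(t_j/2)^{-2\alpha/3}.
\]
By the convexity of $\log\cosh$ and \eqref{eq:logcosh},
\[
-\log I\ge\frac{2\ell\alpha}3\log\cosh\frac M{2\ell}\ge\frac{\alpha M^2}{6(2\ell+M)}.
\]
By \eqref{eq:s}, we have $3s(2\ell+M)\le1$.
Hence
\[
-\log I\ge\frac{\alpha sM^2}2=\frac{r(sM)^2}2\ge r\log\cosh(sM).
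\]

Now suppose that $sM>1/6$.
Choose a value of $\vec\omega$ for which $Z=M$, and let $k$ be its number of ones.
Then $1\le k\le\ell-1$.
Keeping in each $Tg_j(u)$ only the term containing $g_j(\omega_j)$, we get
\[
\prod_jTg_j(u)\ge u^k(1-u)^{\ell-k}e^M\ge\left(u(1-u)\right)^{\ell-1}e^M.
\]
Therefore
\[
I\le e^{-\alpha M}\int_0^1\left(u(1-u)\right)^{\eta-1}du\le\frac4\eta\,e^{-\alpha M},
\]
that is, $-\log I\ge r(sM-1/9)$.
The function $y-\log\cosh y$ is increasing, and at $y=1/6$ it is at least $1/6-1/72>1/9$.
Thus $sM-1/9\ge\log\cosh(sM)$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Any number of voters}
Lemma~\ref{lem:one} has no multiplicative constant, and this allows it to be iterated without loss.

\begin{lemma}\label{lem:tensor}
For every $n\ge1$ and all $g_1,\ldots,g_\ell:\{0,1\}^n\to(0,\infty)$,
\[
\int_{(0,1)^n}\prod_{j=1}^\ell(Tg_j)^{-\alpha}\,d\vec u\le\left(\EE\prod_{j=1}^\ell g_j(\vec\xi^{j,j+1})^s\right)^{-r}.
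\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being Lemma~\ref{lem:one}.
For a positive function $H$ on $(0,1)^{n-1}$, write $\norm H_{-r}=(\int H^{-r})^{-1/r}$.
Define
\[
H_{\vec\omega}(\vec u')=\prod_j\left(T[g_j(\cdot,\omega_j)](\vec u')\right)^s,\qquad\vec u'\in(0,1)^{n-1}.
\]
For fixed $\vec u'$, apply Lemma~\ref{lem:one} to the functions $\epsilon\mapsto T[g_j(\cdot,\epsilon)](\vec u')$ on $\{0,1\}$.
Integrating the result over $\vec u'$ gives
\[
\int_{(0,1)^n}\prod_j(Tg_j)^{-\alpha}\,d\vec u\le\norm{\EE H_{\vec\omega}}_{-r}^{-r}.
\]
By the reverse Minkowski inequality for negative exponents,
\[
\norm{\EE H_{\vec\omega}}_{-r}\ge\EE\norm{H_{\vec\omega}}_{-r}.
\]
Finally, the induction hypothesis says that $\norm{H_{\vec\omega}}_{-r}$ is at least the conditional mean of $\prod_jg_j(\vec\xi^{j,j+1})^s$, given that the bits of voter $n$ are $\vec\omega$.
Averaging over $\vec\omega$ completes the induction.
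\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $g_1=\cdots=g_\ell=f+\varepsilon$ in Lemma~\ref{lem:tensor}, where $\varepsilon>0$.
The expectation on the right is at least $\delta$.
Letting $\varepsilon\downarrow0$, we obtain by monotone convergence
\begin{equation}\label{eq:moment}
\int_{(0,1)^n}(Tf)^{-\theta}\,d\vec u\le\delta^{-r}.
\end{equation}
For $0<q\le1$ and $m\ge3$, we have $\theta m\le e(m-1)$, and hence
\[
(1-q)^{m-1}\le e^{-(m-1)q}\le\left(\frac\theta{e(m-1)q}\right)^\theta\le(mq)^{-\theta}.
\]
Lemma~\ref{lem:rep} and \eqref{eq:moment} now give
\begin{equation}\label{eq:decay}
C_f^*(m)\le m^{1-\theta}\delta^{-r}.
\end{equation}
For $m\ge8$, we may choose $\eta=1/\log m$.
Then
\[
m^{1-\theta}=e^{\ell/(\ell-1)}m^{-1/(\ell-1)}\le5m^{-1/(\ell-1)},
\qquad
\delta^{-r}=(4\log m)^{9\log(1/\delta)},
\]
which proves the theorem.
\end{proof}

The choice $\ell=3$, $\eta=1/6$ in \eqref{eq:decay} gives $C_f^*(m)\le m^{-1/4}\delta_3(f)^{-29}$.
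Thus a number of alternatives polynomial in $1/\delta_3(f)$ already makes winners unlikely.

\section{Proof of Theorem~\ref{thm3}}\label{sec5}
Call a set of alternatives \emph{dominant} if each of its members beats every nonmember.
By Camion's theorem \cite{Camion1959}, a tournament on $m\ge3$ vertices has a Hamiltonian cycle if and only if it has no nonempty proper dominant set.
Let $D_j$ be the probability that a dominant set of size $j$ exists.
Reversing all rankings shows that $D_j=D_{m-j}$.
It therefore suffices to bound $2\sum_{1\le j\le m/2}D_j$.
As in \cite{BL2026}, we treat small and large $j$ separately.

Use \eqref{eq:param} with $\ell=3$ and $\eta=1/\log m$, and set
\[
K=\delta^{-r}=(4\log m)^{9\log(1/\delta)},\qquad\kappa=\theta-1=\frac12-\frac3{2\log m},\qquad t_0=K^{-5}.
\]
We will prove the bound $K^{11}m^{-1/2}$, which implies the theorem.
We may assume that $m\ge K^{22}$, since otherwise this bound exceeds $1$.
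Since $\delta\le1/2$, we have $K\ge(4\log m)^6$.
In particular,
\begin{equation}\label{eq:t0}
\tfrac14\le\kappa\le\tfrac12,\qquad K(2t_0)^\kappa\le\tfrac12.
\end{equation}

Let $X_a=1-Tf(\vec U_a)$, and let $F$ and $R$ be as in Section~\ref{sec3}, so that $F(t)=\PP(X_a<t)$.
As $f$ is decisive, $X_a=Tf(\vec1-\vec U_a)$.
Hence \eqref{eq:moment} and Markov's inequality give
\begin{equation}\label{eq:R}
R(t)\le Kt^\kappa,\qquad0<t<1.
\end{equation}

\subsection{Small dominant sets}
Let $1\le j\le t_0m$.
Given $\vec U_1,\ldots,\vec U_j$, the remaining alternatives are independent.
Each of them loses to all of $1,\ldots,j$ with probability at most $1-\max_{a\le j}X_a$.
Thus
\[
D_j\le\binom mj(m-j)\int_0^1F(t)^j(1-t)^{m-j-1}\,dt=\EE R(B)^j,
\]
where $B$ has the beta distribution with parameters $j+1$ and $m-j$.
We have
\[
\EE B^j=\prod_{i=1}^j\frac{j+i}{m+i}\le\left(\frac{2j}m\right)^j.
\]
By \eqref{eq:R}, Jensen's inequality, and \eqref{eq:t0},
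\[
D_j\le\left(K(2j/m)^\kappa\right)^j\le K(2/m)^\kappa\,j\,2^{1-j}.
\]
Since $\sum_{j\ge1}j2^{1-j}=4$ and $(2/m)^\kappa\le\sqrt2\,e^{3/2}m^{-1/2}\le7m^{-1/2}$, we conclude that
\begin{equation}\label{eq:small}
\sum_{1\le j\le t_0m}D_j\le28Km^{-1/2}.
\end{equation}

\subsection{Large dominant sets}
Let $t_0m<j\le m/2$, and put $t=j/m$.
Let $d_a$ be the number of alternatives that beat $a$, and define
\[
Y=\frac1m\sum_{a=1}^m\left(t-\frac{d_a}m\right)_+.
\]
If $S$ is a dominant set of size $j$, then $\sum_{a\in S}d_a=\binom j2$.
Consequently,
\[
Y\ge\frac1m\left(jt-\frac1m\binom j2\right)\ge\frac{t^2}2.
\]

We show that this value of $Y$ is unlikely.
We have $F(v)\le v$ for $v\le1/2$ by Lemma~\ref{lem:F}, and $F(v)\le v/2$ for $v\le t_0$ by \eqref{eq:t0} and \eqref{eq:R}.
Hence
\[
\EE(t-X_a)_+=\int_0^tF(v)\,dv\le\frac{t^2}2-\frac{t_0^2}4.
\]
Given $\vec U_a$, the variable $d_a$ is binomial with parameters $m-1$ and $X_a$.
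Therefore
\[
\EE\abs{d_a/m-X_a}\le\frac1{2\sqrt m}+\frac1m\le m^{-1/2}\le K^{-11}\le\frac{t_0^2}8.
\]
It follows that $\EE Y\le t^2/2-t_0^2/8$.

Changing one of the independent vectors $\vec U_a$ changes the term with index $a$ by at most $1/2$ and each other term by at most $1/m$.
It thus changes $Y$ by at most $2/m$.
The bounded differences inequality \cite{McDiarmid1989} then gives $\PP(Y\ge\EE Y+\lambda)\le e^{-m\lambda^2/2}$ for $\lambda>0$.
With $\lambda=t_0^2/8$, we obtain
\[
D_j\le\exp\left(-\frac{mt_0^4}{128}\right)\le\exp\left(-\frac{K^2}{128}\right)\le m^{-2}.
\]
Together with \eqref{eq:small}, this yields
\[
2\sum_{1\le j\le m/2}D_j\le56Km^{-1/2}+m^{-1}\le K^{11}m^{-1/2}.
\]
The proof is complete.
\qed

\section{Sharpness and the role of ties}\label{sec6}

\subsection{Sharpness of the rate}

\begin{proposition}\label{prop:sharp}
For all $\ell\ge3$ and $k\ge1$, there are a rule $f$ and a constant $c>0$ such that $\delta_\ell(f)\ge(\ell!)^{-k\ell}$ and, for all large $m$,
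\[
C_f^*(m)\ge c\,m^{-1/(\ell-1)}(\log m)^{\ell(k-1)}.
\]
\end{proposition}

\begin{proof}
Divide $n=k\ell$ voters into $\ell$ committees of size $k$.
Let $a$ beat $b$ if at least $\ell-1$ committees unanimously prefer $a$ to $b$.
This is a rule, since $2(\ell-1)>\ell$.
The cycle defining $\delta_\ell(f)$ occurs if, for each $j$, all members of committee $j$ have the ranking $j+1,j+2,\ldots,j+\ell$ modulo $\ell$.
This gives the bound on $\delta_\ell(f)$.

Put $z=m^{-1/(\ell-1)}$.
Call $a$ \emph{good} if, for each committee, the product of $1-U_{a,i}$ over its members $i$ is at most $z$.
The alternatives are good independently, each with probability
\[
p=\left(z\sum_{i=0}^{k-1}\frac{(\log(1/z))^i}{i!}\right)^\ell.
\]
Thus $mp$ has order $m^{-1/(\ell-1)}(\log m)^{\ell(k-1)}$, and in particular $mp\to0$.
Given its scores, a good alternative is beaten by each rival with probability at most $\ell z^{\ell-1}=\ell/m$.
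By Bonferroni's inequality,
\[
C_f^*(m)\ge mp\,(1-\ell/m)^{m-1}-\tfrac12(mp)^2=(e^{-\ell}+o(1))\,mp.
\qedhere
\]
\end{proof}

Hence, for each $\ell$, the form of the bound in Theorem~\ref{thm2} is optimal apart from the numerical constants.
For $\ell=3$ and $k=1$, the rule is three-voter majority.
It is decisive, so the exponent $1/2$ in Theorem~\ref{thm3} is optimal too.
We do not know whether the logarithmic factor is needed for decisive rules.

\subsection{Unbeaten alternatives}
Finally, Theorem~\ref{thm1} becomes false if $C_f$ is replaced by $C_f^*$.

\begin{proposition}\label{prop:ties}
Let $a$ beat $b$ if at least $3n/5$ voters prefer $a$ to $b$.
If $n$ is a sufficiently large multiple of $15$, then $C_f^*(3)<C_f^*(4)$.
\end{proposition}

\begin{proof}
Put $\lambda=10\cdot4^{-9/5}$, so that $\lambda>0.82$.
The cycle defining $\delta_3(f)$ occurs if each of the rankings $123$, $231$, $312$ is held by $4n/15$ voters and each of the other three by $n/15$ voters.
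By Stirling's formula,
\[
1-C_f^*(3)=2\delta_3(f)\ge n^{-O(1)}\lambda^n.
\]

If each of four alternatives is beaten, then there is either a $4$-cycle, or a $3$-cycle one of whose members beats the fourth alternative.
A random ranking agrees with $1$, $2$, or $3$ arcs of a given $4$-cycle, with probabilities $1/6$, $2/3$, and $1/6$.
The cycle requires at least $12n/5$ agreements in total.
Markov's inequality, applied to $3$ raised to the number of agreements, gives
\[
\delta_4(f)\le(11\cdot3^{-12/5})^n\le0.79^n.
\]

A random ranking agrees with $1$ or $2$ arcs of a given $3$-cycle, each with probability $1/2$.
This number is independent of whether a specified member of the cycle is placed above the fourth alternative.
Indeed, given the number, the position of that member among the three is uniform.
The cycle requires at least $9n/5$ agreements, which has probability at most $\lambda^n$ by the same argument with base $4$.
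The extra victory has probability at most $e^{-n/50}$ by Hoeffding's inequality.
Counting labelings, we obtain
\[
1-C_f^*(4)\le6\cdot0.79^n+24\lambda^ne^{-n/50},
\]
which is less than $1-C_f^*(3)$ for large $n$.
\end{proof}

\section*{Use of AI tools}
This paper was written by a large language model.
None of the proofs relies on computer calculation.

\end{document}
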